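# Every Smooth Nonconstant Undulation Can Make the Toy Flying Snake Glide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumura and Taguchi found numerically that their toy model of a flying snake glides for three tuned waveforms of the body length, and attributed this to asymmetry of the waveform. We prove that every smooth nonconstant periodic waveform, including the sinusoid, gives an exponentially stable glide on an open set of parameters. The glide ratio can be arbitrarily large while the pitch angle stays arbitrarily small. We also construct waveforms whose glide is arbitrarily close to uniform motion. The mechanism is phase locking in the even instability intervals of a Hill equation.

**Keywords:** flying snake, glide, falling paper, Hill's equation, phase locking

## 1. Introduction

Flight without wings is a long-standing puzzle of biological fluid mechanics. The snake *Chrysopelea paradisi* descends along an oblique path while its body undulates [1], and Matsumura and Taguchi [2] asked whether oscillation alone can turn a fall into a glide. They took the falling-paper model of Tanabe and Kaneko [3] and let the length $d(t)$ in its torque equation vary periodically. Their simulations gave a directed glide for three tuned waveforms and none for a sinusoid. They concluded that an asymmetric waveform is essential and that suitable waveforms are rare. They left open which $d(t)$ gives a glide without flutter.

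Later work has gone in other directions. Kuznetsov [4] compared the regimes of unmodulated falling-plate models. Jafari et al. [5] examined pitch stability in snake models, and Yeaton et al. [6] showed by simulation that undulation stabilizes the rotation of a three-dimensional snake. The phase-space theory of Ross and coworkers [7] treats the attitude as prescribed. Pomerenk and Ristroph [8] analyzed steady glides of rigid plates with a displaced center of mass. To our knowledge, no earlier work proves that the modulation of [2] produces a stable glide, or decides which waveforms can do so.

Here we show that every smooth nonconstant waveform can (Theorem 3), and that flutter can be removed to any accuracy, though not exactly (Theorem 4). Both statements concern the full nonlinear equations of [2]. They rest on a limiting system which we solve exactly. Theorem 5 then shows why the sinusoidal glide is hard to find.

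Our solution resembles the piecewise treatment of kicked clock models [9]. A similar link between locking and a linear equation is known for Josephson junctions [10]. We take the toy model as given, although its aerodynamics has been criticized [11].

## 2. The Falling Paper Model for a Flying Snake and its Reduction

Let $(u,v)$ be the horizontal and vertical velocities and $\theta$ the pitch angle. The velocities along and normal to the body are
$$p=u\cos\theta+v\sin\theta,\qquad q=-u\sin\theta+v\cos\theta .$$
The lift in [2] equals $\mp\pi\rho\,q\,(v,-u)$. We use the Tanabe–Kaneko sign, for which lift opposes the normal velocity. In the body frame (cf. [4]) the model is
$$
\begin{aligned}
\dot p&=-k_\parallel p+\omega q-g\sin\theta+\pi\rho q^2\operatorname{sgn}p,\\
\dot q&=-k_\perp q-\omega p-g\cos\theta-\pi\rho|p|q,\\
\dot\theta&=\omega,\qquad \dot\omega=-k_\perp\omega-\frac{3\pi\rho}{d(t)}\,pq .
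\end{aligned}\tag{1}
$$
Here $k_\parallel,k_\perp$ are friction coefficients, $\rho$ is the density parameter and $g$ is gravity. We write $d(t)=D(\tau)$ with $\tau=\omega_0t$. The waveform $D$ is $2\pi$-periodic, piecewise continuous and bounded between positive constants. Put $\kappa=1/D$. Primes denote $d/d\tau$, and $\langle\cdot\rangle$ denotes a time average. The glide ratio is $|\langle u\rangle/\langle v\rangle|$.

With $Q=g/k_\perp$, define
$$
a=\frac{k_\parallel}{\omega_0},\quad b=\frac{k_\perp}{\omega_0},\quad
\varepsilon=\frac{\pi\rho Q}{\omega_0},\quad
\lambda=\frac{3\pi\rho Q^2}{\omega_0^2},\quad \delta=\frac{\varepsilon^2}{b}.
$$
For fixed $g$, the numbers $(a,b,\varepsilon,\lambda)$ are independent coordinates on the space of positive $(k_\parallel,k_\perp,\rho,\omega_0)$. Indeed, $\omega_0^2=3\varepsilon g/(b\lambda)$ and $\rho=3\varepsilon^2/(\pi\lambda)$.

The substitution
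$$p=\varepsilon Qx,\quad q=-Q(1+\delta r),\quad \theta=\frac{\varepsilon}{b}\varphi,\quad \omega=\varepsilon\omega_0(z-\varphi)$$
turns (1), without approximation, into
$$
\begin{aligned}
x'&=-ax-z+\operatorname{sgn}x+\delta F_1, & z'&=\lambda\kappa x(1+\delta r),\\
\varphi'&=b(z-\varphi), & r'&=b(F_2-r),
\end{aligned}\tag{2}
$$
where
$$
\begin{aligned}
F_1&=(\varphi-z)r+\frac{\varphi-(b/\varepsilon)\sin\theta}{\delta}+(2r+\delta r^2)\operatorname{sgn}x,\\
F_2&=(z-\varphi)x-|x|(1+\delta r)-\frac{1-\cos\theta}{\delta}.
\end{aligned}
$$
Let $b\ge1$ and $\delta\le1$. Since $\theta^2=\delta\varphi^2/b$, the functions $F_1,F_2$ and their first derivatives on either side of $x=0$ are bounded on bounded sets, uniformly in $b$ and $\delta$. Also $\partial F_2/\partial r=O(\delta)$. On bounded sets,
$$u=\varepsilon Q\,[x+\varphi/b+O(\delta)],\qquad v=-Q\,[1+O(\delta)].\tag{3}$$

The parameters of [2], with $g=9.8$, give $b\approx11$ and $\delta\approx0.01$. This suggests first studying the *reduced system*
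$$x'=-ax-z+\operatorname{sgn}x,\qquad z'=\lambda\kappa(\tau)x.\tag{4}$$
Between its zeros, $x$ satisfies $y''+ay'+\lambda\kappa y=0$. With $y=e^{-a\tau/2}P$ this is Hill's equation
$$P''+\left(\lambda\kappa(\tau)-\frac{a^2}{4}\right)P=0.\tag{5}$$

Let $\Delta$ be the trace of the monodromy matrix of (5) over $2\pi$. If $\Delta>2$, there are Floquet solutions with $P_\pm(\tau+2\pi)=\Lambda^{\pm1}P_\pm(\tau)$ and $\Lambda>1$. We say that $(\lambda,a)$ lies in an **even tongue** if
$$2<\Delta<2\cosh\pi a\quad\text{and}\quad P_+\text{ has zeros}.$$
This is an open condition.

## 3. Results

We begin with the reduced system, for initial states with $x(0)\ne0$.

**Theorem 1.**

(i) *In an even tongue, let $y_+=e^{-a\tau/2}P_+$ have zeros $\tau_j$, $j\in\mathbb Z$. Then*
$$x_*(\tau)=y_+(\tau)\sum_{\tau_j<\tau}\frac{2}{|y_+'(\tau_j)|}\tag{6}$$
*defines a $2\pi$-periodic solution $(x_*,z_*)$ of (4). Its multipliers are $m=\Lambda e^{-\pi a}$ and $\Lambda^{-2}$, both in $(0,1)$. Almost every solution converges to $\pm(x_*,z_*)$.*

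(ii) *All solutions are bounded and have $\langle x\rangle=0$ in each of the following cases:*

- *$-2\cosh\pi a<\Delta<-2$;*
- *$\Delta=2\cos2\pi\beta$ with $\beta$ irrational;*
- *$2<\Delta<2\cosh\pi a$ and $P_+$ has no zeros.*

(iii) *If $|\Delta|>2\cosh\pi a$, almost every solution is unbounded.*

For fixed $a$, this covers all but countably many $\lambda$, because $\Delta$ is a nonconstant entire function of $\lambda$. In an even tongue we call $U=\langle x_*\rangle$ the *drift*.

*Proof.* Let $y=e^{-a\tau/2}P$ be the solution of the linear equation with the same initial value and slope as $x$. At a zero of $x$, the variable $z$ is continuous, so $x'$ keeps its sign and $|x'|$ increases by 2. Hence $x$ continues as a larger positive multiple of the same $y$. By induction,
$$x(\tau)=y(\tau)\Bigl(1+\sum_{0<s<\tau,\ y(s)=0}\frac{2}{|y'(s)|}\Bigr).\tag{7}$$
All crossings are therefore transversal, $\operatorname{sgn}x=\operatorname{sgn}P$, and $|x|\ge|y|$. The last fact gives (iii). If $|\Delta|<2\cosh\pi a$, every $y$ decays exponentially. Then (4) is a stable linear system driven by the known bounded input $\operatorname{sgn}P$.

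For (i), note that $y_+(\tau+2\pi)=my_+(\tau)$ with $m<1$. The sum $R(\tau)$ in (6) thus converges and satisfies
$$R(\tau)=\frac1{1-m}\sum_{\tau-2\pi\le\tau_j<\tau}\frac{2}{|y_+'(\tau_j)|},\qquad R(\tau+2\pi)=\frac{R(\tau)}m.\tag{8}$$
So $x_*$ is periodic, and its slope has the required jumps. Almost every initial state gives $P=c_+P_++c_-P_-$ with $c_+\ne0$. Then $\operatorname{sgn}P(\tau+2\pi k)\to\operatorname{sgn}(c_+P_+(\tau))$ for almost every $\tau$. The response of the stable linear system therefore converges to $(\operatorname{sgn}c_+)(x_*,z_*)$.

A variation about $x_*$ obeys the homogeneous linear system between crossings. At $\tau_j$ its $x$-component is multiplied by
$$x_*'(\tau_j+)/x_*'(\tau_j-)=R(\tau_j+)/R(\tau_j-).$$
The variation with $x$-component $y_+$ is unaffected by these jumps, so $m$ is a multiplier. By (8) the determinant over a period is $e^{-2\pi a}/m$. The other multiplier is thus $e^{-2\pi a}/m^2=\Lambda^{-2}$.

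For (ii), let $G$ be the periodic solution of $G''-aG'+\lambda\kappa G=1$. It exists because all nonzero homogeneous solutions $e^{a\tau/2}P$ grow. From (4) we have $(G'x+Gz)'=x+G'\operatorname{sgn}x$, so
$$\langle x\rangle=-\langle G'\operatorname{sgn}P\rangle .$$
If $\Delta<-2$, the signs of $P(\tau+2\pi k)$ eventually alternate for almost every $\tau$. If $\Delta=2\cos2\pi\beta$, this sequence is a sinusoid in $k$ of irrational frequency, and its signs average to zero by equidistribution. In both cases dominated convergence gives $\langle x\rangle=0$. In the third case $P$ has at most one zero by Sturm's separation theorem, so $x\to0$ by (7). ∎

For constant $D$, the oscillatory solutions of (5) are sinusoids and $|\Delta|\le2$. The unmodulated paper therefore has no even tongue.

We next show that the locked motion survives in the full model.

**Theorem 2.** *Let $D$ be continuous and let $(\lambda,a)$ lie in an even tongue. There is $\delta_0>0$ such that, for all $b\ge1$ and $0<\delta<\delta_0$, the model (1) has an exponentially stable solution of period $2\pi/\omega_0$ with*
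$$u=\varepsilon Q\,[x_*+O(\delta+1/b)],\quad v=-Q\,[1+O(\delta)],\quad \theta=O(\varepsilon/b).\tag{9}$$
*The number $\delta_0$ and the implied constants are independent of $b$ and $\varepsilon$, and locally uniform in $(\lambda,a)$.*

*Proof.* Shift time so that $x_*(0)\ne0$, and write $X=(x,z)$. By Theorem 1 there are a norm, a number $\mu<1$ and a small closed ball $\mathcal B$ about $X_*(0)$ on which the derivative of the period map of (4) has norm at most $\mu$.

Fix $K_1>1+\max|z_*|$. Then fix $K_2>\sup|F_2|$, where the supremum is over $|x-x_*|\le1$, $|z-z_*|\le1$, $|\varphi|\le K_1$ and $\delta|r|\le1$. Consider initial states in the convex set
$$\mathcal C=\mathcal B\times[-K_1,K_1]\times[-K_2,K_2].$$
While $X$ stays near $X_*$, the variables $\varphi$ and $r$ move strictly inward at the ends of their intervals. Hence $X$ obeys (4) up to $O(\delta)$.

At each $\tau_j$, the two one-sided slopes of $x_*$ are nonzero and have the same sign. Take $\mathcal B$ and $\delta$ small and apply Gronwall's inequality between successive crossings. During one period, $x$ then vanishes once near each $\tau_j$ and nowhere else. Both $X$ and the crossing times stay within $O(\delta)$ of those of the reduced solution with the same $X(0)$. The period map $\Pi$ of (2) is therefore $C^1$ and sends $\mathcal C$ into its interior.

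Between crossings, a variation $(\xi,\hat\varphi,\hat r)$ of $(X,\varphi,r)$ satisfies
$$
\begin{aligned}
\xi'&=\begin{pmatrix}-a&-1\\ \lambda\kappa&0\end{pmatrix}\xi+O(\delta)(|\xi|+|\hat\varphi|+|\hat r|),\\
\hat\varphi'&=b(\xi_2-\hat\varphi),\qquad
\hat r'=b\,[-\hat r+O(|\xi|+|\hat\varphi|+\delta|\hat r|)].
\end{aligned}
$$
Only $x'$ is discontinuous in (2), so only $\xi_1$ jumps at a crossing. Its jump factor is within $O(\delta)$ of the reduced one.

Put $N=|\xi(0)|+|\hat\varphi(0)|+|\hat r(0)|$. The kernel $be^{-b\tau}$ has integral at most one. Hence, over one period and with $C$ independent of $b$,
$$\sup|\hat\varphi|\le|\hat\varphi(0)|+C\sup|\xi|,\qquad \sup|\hat r|\le C(N+\sup|\xi|).$$
The equation for $\xi$ then gives $\sup|\xi|\le C(|\xi(0)|+\delta N)$. Since $b\ge1$, it follows that
$$
\begin{aligned}
|\xi(2\pi)|&\le\mu|\xi(0)|+C\delta N,\\
|\hat\varphi(2\pi)|&\le e^{-2\pi}|\hat\varphi(0)|+C|\xi(0)|+C\delta N,\\
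|\hat r(2\pi)|&\le e^{-2\pi}|\hat r(0)|+C(|\xi(0)|+|\hat\varphi(0)|)+C\delta N .
\end{aligned}
$$
Choose first $w>0$ and then $\delta$ small. In the norm $|\xi|+w|\hat\varphi|+w^2|\hat r|$, the map $\Pi$ is a contraction of $\mathcal C$. Its fixed point gives an exponentially stable periodic solution with $X=X_*+O(\delta)$, and (3) yields (9). All choices can be made uniformly for nearby $(\lambda,a)$. ∎

It remains to find a tongue with nonzero drift. This is possible for every smooth nonconstant waveform.

**Theorem 3.** *Let $D$ be any nonconstant, positive, $2\pi$-periodic $C^\infty$ function. Then some point of an even tongue has $U\ne0$. Consequently, for any $g,\Gamma,\eta>0$ there is a nonempty open set of $(k_\parallel,k_\perp,\rho,\omega_0)$, with $k_\parallel<k_\perp$, on which (1) has an exponentially stable periodic glide with*
$$|\langle u\rangle/\langle v\rangle|>\Gamma,\qquad \max|\theta|<\eta .$$

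*Proof.* The second statement follows from the first and (9): fix $\varepsilon>2\Gamma/|U|$ and take $b$ large.

For the first statement, use Sard's theorem to choose a regular value $c$ of $\kappa$ with
$$\max(\min\kappa,\ \tfrac14\max\kappa)<c<\max\kappa .$$
Set $\lambda=\nu^2$, $a=2\nu\sqrt c$ and $f=\kappa-c$. Then (5) reads $P''+\nu^2fP=0$. We let $\nu\to\infty$ along a sequence chosen below.

*Step 1. A formula for the drift.* The quantity $E=P'^2+\nu^2cP^2$ satisfies $E'=2\nu^2(2c-\kappa)PP'$. Since $0<\kappa<4c$, we get $|E'|\le(a-2\chi\nu)E$ with $\chi>0$ independent of $\nu$. In the variables $(\nu x,z)$, the propagator of the homogeneous part of (4) over a time $s$ is therefore bounded by $Ce^{-\chi\nu s}$. In particular $|\Delta|<2\cosh\pi a$.

In these variables the input has size $\nu$, so $z_*=O(1)$ whenever $(\lambda,a)$ is in an even tongue. Use $\lambda x_*=Dz_*'$ and $z_*=\operatorname{sgn}P_+-ax_*-x_*'$, and integrate by parts over a period:
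$$2\pi\lambda U=-\int D'z_*=-\int D'\operatorname{sgn}P_++\int(aD'-D'')x_* .$$
The last integral equals $-\lambda^{-1}\int[D(aD'-D'')]'z_*=O(1/\nu)$. Hence
$$2\pi\lambda U=-\int_0^{2\pi}D'\operatorname{sgn}P_+\,d\tau+O(1/\nu).\tag{10}$$

*Step 2. Passage through a well.* Call the intervals where $f>0$ *wells* and those where $f<0$ *barriers*. A period contains finitely many wells $(t_i^-,t_i^+)$. Let $I_i=\int_{t_i^-}^{t_i^+}\sqrt f$, and let $\bar t_i$ be the midpoint of the barrier before well $i$. Let $L>0$ be the least value of $\int\sqrt{|f|}$ over the half-barriers.

We use the classical connection formulas at a simple turning point $t_0$ [12, Chs. 6 and 11]. Put $S=|\int_{t_0}^\tau\sqrt{|f|}\,|$. There are real solutions $Y,Z$, continuous in $\nu$, such that in the adjacent well
$$Y=f^{-1/4}[\cos(\nu S-\tfrac\pi4)+o(1)],\qquad Z=f^{-1/4}[\cos(\nu S+\tfrac\pi4)+o(1)],$$
and in the adjacent barrier, up to its midpoint,
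$$Y=\tfrac12|f|^{-1/4}e^{-\nu S}(1+o(1)),\qquad Z=|f|^{-1/4}e^{\nu S}(1+o(1)).$$
These formulas hold uniformly away from turning points. So do the formulas for $Y'/\nu$ and $Z'/\nu$ obtained by differentiating the cosine or exponential.

Denote the solutions attached to $t_i^\pm$ by $Y_i^\pm,Z_i^\pm$. Comparing them inside the well gives
$$Y_i^-=A_iY_i^++B_iZ_i^+,\qquad A_i=\sin\nu I_i+o(1),\quad B_i=\cos\nu I_i+o(1).$$
The coefficients of $Z_i^-$ in the same basis are bounded.

Let $P$ be any nonzero solution with $P,P'\ge0$ at $\bar t_i$. Matching at $\bar t_i$ gives $P=C_1Y_i^-+C_2Z_i^-$ with $C_1>0$ and $C_2/C_1=O(e^{-2\nu L})$. Uniformly in such $P$, therefore,
$$P/C_1=[A_i+O(e^{-2\nu L})]\,Y_i^++[B_i+O(e^{-2\nu L})]\,Z_i^+.\tag{11}$$

*Step 3. Choice of $\nu$.* Dirichlet's theorem on simultaneous approximation gives $\nu_k\to\infty$ with $\nu_kI_i\to0$ modulo $2\pi$ for every $i$. Let $I=\max I_i$, and put $\nu=\nu_k-s$ with $0\le s\le3\pi/(4I)$. Uniformly in $s$,
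$$A_i=-\sin sI_i+o(1),\qquad B_i=\cos sI_i+o(1).$$
As $s$ crosses its range, $\min_iB_i$ passes from near $1$ to a negative value. Fix $0<\sigma<L$. For large $k$, continuity lets us choose $s$ so that
$$\min_iB_i=e^{-2\nu\sigma}.\tag{12}$$
Along a subsequence the minimum is attained at a fixed index $j$. Then $sI_j\to\pi/2$, so $A_j\to-1$.

By (12), the coefficient of $Z_i^+$ in (11) is at least $\frac12e^{-2\nu\sigma}$. At $\bar t_{i+1}$ we have $Y_i^+/Z_i^+=O(e^{-2\nu L})$, and the same bound holds for the ratio of derivatives. Hence $P>0$ and $P'>0$ there.

The monodromy matrix based at $\bar t_1$ thus has positive entries. Its determinant is one, so $\Delta>2$. By Perron's theorem we may take $P_+,P_+'>0$ at $\bar t_1$, and hence at every $\bar t_i$. Since $P_+$ oscillates in the wells, $(\lambda,a)$ lies in an even tongue.

*Step 4. Sign of the drift.* In each well, $\operatorname{sgn}P_+$ tends weakly to zero by the cosine formula. The wells therefore contribute $o(1)$ to (10).

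In the barrier after well $i$ we have $P_+''=\nu^2|f|P_+$, so $P_+$ has at most one zero $s_i$ there. Put $s_i=t_i^+$ if there is none. As $P_+$ and $P_+'$ are positive at the midpoint, $P_+$ is negative before $s_i$ and positive after it. Both ends of the barrier have $D=1/c$, so (10) becomes
$$2\pi\lambda U=2\sum_i\,[D(s_i)-1/c]+o(1).$$
Every term is nonnegative, because $D>1/c$ inside barriers.

For $i=j$, equations (11) and (12) give
$$P_+/C_1=-(1+o(1))Y_j^++(1+o(1))e^{-2\nu\sigma}Z_j^+ .$$
Thus $s_j$ tends to the interior point $s_\infty$ of the barrier defined by $\int_{t_j^+}^{s_\infty}\sqrt{|f|}=\sigma$. Since $D(s_\infty)>1/c$, we obtain $U>0$ for large $k$. ∎

We turn to the question in [2] about flutter. If $\theta$ is constant, the last equation of (1) forces $pq=0$, and $d(t)$ drops out. Such a motion also solves the unmodulated model, so no waveform can *induce* a glide at exactly constant pitch.

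Theorem 3 makes the pitch small, but the body may still swing back and forth horizontally. One brief contraction per period removes this swing as well, to any accuracy.

**Theorem 4.** *For any $g,\Gamma,\eta>0$ there are a smooth waveform and a nonempty open set of parameters on which (1) has an exponentially stable periodic solution with*
$$\max|\theta|<\eta,\qquad \max|v/Q+1|<\eta,\qquad \langle|u/Q-\Gamma|\rangle<\eta .$$
*This set contains parameters with $\Gamma=4\rho g/(k_\perp k_\parallel)$.*

*Proof.* Fix $a>0$, take $M$ large, and put $h=a/2-M^{-2}$. Define a positive step function by
$$\lambda\kappa=\begin{cases}a^2/4+M^2,&0\le\tau<2\pi/M,\\ a^2/4-h^2,&2\pi/M\le\tau<2\pi .\end{cases}$$
The transfer matrix of (5) across the first interval is the identity. Hence $P_+=\cos M\tau+(h/M)\sin M\tau$ on that interval, and $P_+=e^{h(\tau-2\pi/M)}$ on the second.

We obtain $\Lambda=e^{2\pi h(1-1/M)}\in(1,e^{\pi a})$, so this is an even tongue. Moreover $1-m=\pi a/M+O(M^{-2})$.

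On the second interval $y_+=1+O(1/M)$. On the first, $y_+$ is bounded and has two zeros, at which $|y_+'|=M+O(1)$. By (8), $R=4/(\pi a)+O(1/M)$ throughout $[0,2\pi]$. Therefore
$$\Bigl\langle\Bigl|x_*-\frac4{\pi a}\Bigr|\Bigr\rangle=O(1/M).$$

Take $\varepsilon=\pi a\Gamma/4$, which is the stated relation between the parameters, and fix $M$ large. The monodromy matrix, $P_+$, its simple zeros and hence $x_*$ depend continuously on $\kappa$ in $L^1$. We may thus smooth the steps with an arbitrarily small change in $x_*$. Theorem 2 with large $b$ completes the proof. ∎

## 4. Sensitivity to the Parameters and to the Form of $d(t)$

Theorem 3 applies to the sinusoid $1.3+0.6\sin\omega_0t$ that was rejected in [2], but its proof uses large $a$ and fine tuning. We now locate sinusoidal glides at small $a$, as used in [2]. After shifting time and rescaling $\lambda$, take $D=1+\gamma\cos\tau$ with $0<\gamma<1$.

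At $a=0$, equation (5) becomes $(1+\gamma\cos\tau)P''+\lambda P=0$. All its even instability intervals are known to collapse to points [13, §8.4; 14]. We recall the argument because we need the solutions.

Let $\lambda_n$ be the $n$th Dirichlet eigenvalue on $[0,\pi]$, with odd periodic eigenfunction $P_o=\sum_{k\ge1}c_k\sin k\tau$. Its coefficients satisfy
$$k^2c_k+\tfrac\gamma2\left[(k-1)^2c_{k-1}+(k+1)^2c_{k+1}\right]=\lambda_nc_k\qquad(k\ge1).$$
Here $c_1\ne0$, since otherwise all the coefficients vanish. The recurrence does not involve $c_0$, so
$$P_e=c_0+\sum_{k\ge1}c_k\cos k\tau,\qquad c_0=\frac{\gamma c_1}{2\lambda_n}\neq0,$$
is a second periodic solution. The identity $\lambda_n\langle\kappa P^2\rangle=\langle P'^2\rangle$ shows that both solutions have the same value $K$ of $\langle\kappa P^2\rangle$. Put
$$\ell_o=\langle P_o^2\rangle/K,\qquad \ell_e=\langle P_e^2\rangle/K=\ell_o+c_0^2/K .$$

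Friction along the body reopens each collapsed interval.

**Theorem 5.** *Fix $n$ and $\ell$, and let $\lambda=\lambda_n+\ell a^2/4$ with $a\to0^+$. If $\ell_o<\ell<\ell_e$, then $(\lambda,a)$ lies in an even tongue for small $a$, and $a|U|$ has a positive limit. If $\ell\notin[\ell_o,\ell_e]$, then $|\Delta|<2$ for small $a$.*

*Proof.* Let $W=P_eP_o'-P_oP_e'$. Variation of constants in the basis $(P_e,P_o)$ gives the monodromy matrix
$$\mathrm{Id}+\frac{\pi a^2K}{2W}\begin{pmatrix}0&\ell-\ell_o\\ \ell_e-\ell&0\end{pmatrix}+O(a^4),$$
where the diagonal terms of order $a^2$ vanish by parity. For $\ell\notin[\ell_o,\ell_e]$ its eigenvalues are nonreal, so $|\Delta|<2$.

For $\ell_o<\ell<\ell_e$ they are real and distinct, and $1<\Lambda=1+O(a^2)<e^{\pi a}$. Suitably normalized, $P_+$ converges in $C^1$ on bounded intervals to
$$P_0=\sqrt{\ell-\ell_o}\,P_e\pm\sqrt{\ell_e-\ell}\,P_o .$$
This function has zeros, because $\langle\kappa P_0\rangle=0$. They are simple, so $P_+$ has zeros too. Since $1-m=\pi a+O(a^2)$, equations (6) and (8) give
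$$aU\to\frac2\pi\,c_0\sqrt{\ell-\ell_o}\sum_{0\le s<2\pi,\ P_0(s)=0}\frac1{|P_0'(s)|}\ne0 .\qquad ∎$$

With Theorem 2, this gives a stable sinusoidal glide of (1) near every $\lambda_n$ and for every modulation depth $\gamma$.

To leading order in $a$, the tongue has width $a^2c_0^2/(4K)$ in $\lambda$. For $n=1$ and small $\gamma$ this is approximately $a^2\gamma^2/8$. By contrast, the third successful waveform of [2] has the form $D=1/(1+\gamma\cos\tau)$. It makes (5) a Mathieu equation, whose corresponding instability interval has width approximately $\gamma^2/2$ [14]. The ratio of the two widths is about $a^2/4$, or roughly $1/200$ at the value $a\approx0.14$ used in [2].

This gives a plausible reason why a numerical search would find one glide and miss the other. It is not a proof about those particular simulations. We have not estimated $\delta_0$, and the parameters in our theorems depend on the waveform. What is proved is that asymmetry of $d(t)$ is not necessary for gliding.

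Finally, (1) is invariant under $(p,\theta,\omega)\mapsto-(p,\theta,\omega)$, so glides occur in mirror pairs. It was remarked in [2] that the initial state selects the direction. In the reduced system the rule is explicit: the drift is $(\operatorname{sgn}c_+)\,U$, where $c_+$ is the coefficient of $P_+$ in the initial data.

## References

1. J. J. Socha, Nature **418** (2002) 603.
2. K. Matsumura and Y-h. Taguchi, *A Toy Model of Flying Snake's Glide*, arXiv:nlin/0305035.
3. Y. Tanabe and K. Kaneko, Phys. Rev. Lett. **73** (1994) 1372.
4. S. P. Kuznetsov, Regul. Chaotic Dyn. **20** (2015) 345.
5. F. Jafari, S. D. Ross, P. P. Vlachos and J. J. Socha, Bioinspir. Biomim. **9** (2014) 025014.
6. I. J. Yeaton, S. D. Ross, G. A. Baumgardner and J. J. Socha, Nature Phys. **16** (2020) 974.
7. G. K. Nave Jr. and S. D. Ross, arXiv:1804.05099; M. Zakaria and S. D. Ross, arXiv:2602.15234.
8. O. Pomerenk and L. Ristroph, arXiv:2408.08864.
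9. A. A. Andronov, A. A. Vitt and S. E. Khaikin, *Theory of Oscillators* (Pergamon, 1966).
10. V. M. Buchstaber, O. V. Karpov and S. I. Tertychnyi, Theor. Math. Phys. **162** (2010) 211.
11. L. Mahadevan, H. Aref and S. W. Jones, Phys. Rev. Lett. **75** (1995) 1420.
12. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).
13. W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966).
14. A. Figotin, *Floquet Theory of the LC Circuit with Modulated Capacitance*, arXiv:2606.02893.
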